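# Modular Grothendieck groups of centralizers under stable equivalences of blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach decomposition maps to the points of the cohomology variety of a block, with values in the Grothendieck groups modulo $p$ of the corresponding centralizers. We prove that they are functorial for all bimodules which are projective on both sides. Consequently, every stable equivalence of Morita type between blocks, whatever its source, preserves the numbers of simple modules of the centralizers of the nontrivial elementary abelian Brauer pairs. Using Alperin's weight conjecture, now a theorem, we deduce the Auslander–Reiten conjecture for these equivalences when $p$ is odd and one of the blocks has $p$-rank at most two. We also deduce it, for any $p$ and any rank, when both defect groups have a unique elementary abelian subgroup of maximal rank and these subgroups are strongly closed.

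## 1. Introduction

**1.1.** Let $k$ be an algebraic closure of $\mathbb F_p$, $G$ a finite group and $b$ a block of $kG$. Let $(P,e_P)$ be a maximal Brauer $(b,G)$-pair and $\mathcal F$ the associated Frobenius $P$-category, or fusion system. We write $l(A)$ for the number of simple modules of an algebra $A$, and $l(b)$ for $l(kGb)$.

In [16], Puig studies Grothendieck groups built from $\mathcal F$, and decomposition maps relating them to the centralizers of the elements of $P$. His motivation is Alperin's conjecture that local data determine $l(b)$. The numerical form of that conjecture has recently been proved in the preprint [14].

**1.2.** We ask how much of this local information is determined by the algebra. Let $b'$ be a block of a second group $G'$, with corresponding data $P'$ and $\mathcal F'$. A *stable equivalence of Morita type* [5] consists of a $(kG'b',kGb)$-bimodule $M$ and a $(kGb,kG'b')$-bimodule $M'$, both projective on either side, such that
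$$M'\otimes_{kG'}M\cong kGb\quad\text{and}\quad M\otimes_{kG}M'\cong kG'b' \tag{1.2.1}$$
up to projective bimodules. Morita and derived equivalences, over $k$ or over a $p$-adic ring with residue field $k$, induce such equivalences. The Auslander–Reiten conjecture on stable equivalences [2] predicts that
$$l(b)=l(b'). \tag{1.2.2}$$
By [12], this is equivalent to the equality of the numbers of ordinary irreducible characters.

The conjecture is known for algebras of finite representation type [13] and for tame blocks [17]. When $M$ has an endopermutation source, Puig's work shows that the local data of $b$ and $b'$ agree ([15]; see also [9]), so that 1.2.2 follows from [14]. For a general $M$, the Brauer construction used in that comparison is not available.

**1.3.** Our main result compares the centralizers without any hypothesis on $M$. A *Brauer vector* of $b$ is a pair $(v,e)$, where $(E,e)$ is a Brauer $(b,G)$-pair with $E\ne1$ elementary abelian, and $v\in k\otimes_{\mathbb F_p}E$ does not come from a proper subgroup of $E$. We then put $C_G(v)=C_G(E)$. The set $\mathcal V(b)$ of $G$-classes of Brauer vectors is a model of the punctured cohomology variety of $b$ [10]. We prove (Theorem 5.2) that $M$ induces a bijection
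$$\Phi:\mathcal V(b)\longrightarrow\mathcal V(b'),\qquad [v,e]\longmapsto[v',e'],$$
such that
$$l\big(kC_G(v)e\big)=l\big(kC_{G'}(v')e'\big). \tag{1.3.1}$$
The same holds for the stabilizers of $(kv,e)$ and $(kv',e')$. These statements do not use [14].

**1.4.** Combining them with [14], we prove 1.2.2 in each of the following cases.

1.4.1. *The prime $p$ is odd and $P$ has $p$-rank at most two* (Theorem 7.6). Nothing is assumed about $b'$.

1.4.2. *Each of $P$ and $P'$ has a unique elementary abelian subgroup of maximal rank, and these subgroups are strongly closed in $\mathcal F$ and $\mathcal F'$* (Corollary 6.4).

We do not prove 1.2.2 for all blocks. At a point where several branches of the variety meet, Alperin's formula involves the stabilizer of each branch, whereas 1.3.1 concerns the whole centralizer.

**1.5.** Our method is to test $M$ on projective $kG$-modules endowed with an endomorphism whose $p$-th power is zero. Their stable category splits over $\mathcal V(b)$. A shift by a central element, analogous to the twist in [16, 9.2], deforms every object into a standard one, and a trace argument shows that its class modulo $p$ does not change along the way. We rely on Carlson's rank varieties [6]. Proposition 3.2 is a form of Benson's theorem that a module supported on a line is induced from the stabilizer of that line [4]. No result of [16] is used.

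Sections 2 and 3 describe this category, and Section 4 introduces the decomposition maps. Section 5 treats stable equivalences. Sections 6 and 7 deal with 1.4.2 and 1.4.1 respectively. Modules are finitely generated, and we refer to [1] and [11] for fusion systems and blocks.

## 2. Supports

**2.1.** For an elementary abelian $p$-group $E$, identify $V_E=k\otimes_{\mathbb F_p}E$ with $J(kE)/J(kE)^2$ by $1\otimes u\mapsto u-1$. The image of an element of $J(kE)$ in $V_E$ is its *linear part*.

Let $V(G)$ be the union of the spaces $V_E$ for $E\le G$, glued along the spaces $V_{E_1\cap E_2}$. For $v\in V(G)$, let $E_v$ be the smallest subgroup with $v\in V_{E_v}$. We call $v\in V_E$ *generic* if $E_v=E$. The stabilizer of $v$ in $G$ is $C_G(v)=C_G(E_v)$. We choose $t_v\in J(kE_v)$ with linear part $v$; thus $t_v^p=0$ and $t_0=0$.

**2.2.** If $a$ is an endomorphism of a vector space $U$ with $a^p=0$, we call $U$ *$a$-free* when all the Jordan blocks of $a$ have size $p$. For a $kG$-module $U$, let $V(U)$ consist of $0$ and the vectors $v$ such that $U$ is not $t_v$-free. We use the following standard facts ([3, Ch. 5], [6]).

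2.2.1. If $a\in J(kE)$ has linear part $v\ne0$, then $U$ is $a$-free if and only if $v\notin V(U)$. The set $V(U)\cap V_E$ is a closed cone. The module $U$ is projective if and only if $V(U)=0$.

2.2.2. We have $V(U_1\otimes U_2)=V(U_1)\cap V(U_2)$, and the stable Hom space $\underline{\rm Hom}(U_1,U_2)$ vanishes when this intersection is $0$. The variety of an outer tensor product of nonzero modules is the product of their varieties.

2.2.3. We have $V({\rm Ind}_H^GU)\subset G\cdot V(U)$.

2.2.4. Up to a Frobenius twist, $V(G)/G$ is in bijection with the maximal spectrum of $H^{\rm ev}(G,k)$. A homogeneous class which vanishes on $V(U)$ acts nilpotently on ${\rm Ext}^*(U,U)$.

2.2.5. If $U$ is indecomposable and $V(U)$ is a finite union of lines, then these lines are $G$-conjugate. This is Carlson's connectedness theorem.

**2.3.** Let $C_p$ be the group of order $p$ and write $kC_p=k[t]/(t^p)$. A *$t$-module* over $G$ is a $k(G\times C_p)$-module which is projective over $kG$. Equivalently, it is a pair $X=(U,a)$, where $U$ is a projective $kG$-module and $a$ is an endomorphism of $U$ with $a^p=0$. We put
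$${\rm supp}\,X=\{v\in V(G): X\text{ is not }(t-t_v)\text{-free}\}.$$
The cone $V(X)\subset V(G)\times k$ meets $V(G)\times0$ only at the origin. Hence it is a finite union of lines, namely those spanned by the vectors $(-v,1)$ with $v\in{\rm supp}\,X$. In particular, ${\rm supp}\,X$ is finite and $G$-stable.

**Lemma 2.4.** *For $\lambda\in k$ we have ${\rm supp}(U,\lambda a)\subset\lambda\,{\rm supp}(U,a)\cup\{0\}$, and ${\rm supp}(U,\lambda a)=\lambda\,{\rm supp}(U,a)$ if $\lambda\neq0$. If $G$ fixes $v$, then*
$${\rm supp}(U,a+t_v)={\rm supp}(U,a)+v.$$

**Proof.** The module $(U,0)$ is $t_u$-free for every $u\ne0$. For $\lambda\ne0$, the elements $\lambda t-t_{\lambda u}$ and $\lambda(t-t_u)$ have the same linear part. If $E_v$ is central, then $t+t_v-t_{u+v}$ and $t-t_u$ have the same linear part in $k(E_uE_v\times C_p)$. Apply 2.2.1. ∎

**Lemma 2.5.** *Let $X=(U,a)$ be a $t$-module over $G$. Let $S$ be a right $kG$-module with an endomorphism $a'$ such that $a'^p=0$. If $S\otimes_{kG}U$ is not $(1\otimes a-a'\otimes1)$-free, then there is $v\in{\rm supp}\,X$ such that $S$ is not $(t_v-a')$-free.*

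**Proof.** Make $S$ a left module by inversion, which changes the sign of linear parts. Give $S\otimes_kU$ the diagonal action of $G$ and the endomorphism $\tau=1\otimes a-a'\otimes1$. This is a $t$-module whose $G$-coinvariants are not $\tau$-free. So it is not projective, and its support contains some $v$.

Now regard $S\otimes_kU$ as the outer tensor product of two modules for $E_v\times C_p$. The operator $\tau-t_v$ comes from an element with linear part $\big((-v,-1),(-v,1)\big)$. By 2.2.2, the two components of this vector lie in the varieties of $S$ and $X$ respectively. This is the assertion. ∎

## 3. The category of $t$-modules of a block

**3.1.** Let $\mathcal T(G)$ be the full subcategory of the stable category of $k(G\times C_p)$ on the $t$-modules which are $t$-free, that is, whose support does not contain $0$. For $v\ne0$, let $\mathcal T_v(G)$ consist of the objects supported in the orbit $Gv$. By 2.2.2 and 2.2.5, $\mathcal T(G)$ is the orthogonal direct sum of these subcategories, one for each orbit.

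Put $C=C_G(v)$. For $X$ in $\mathcal T(G)$, we denote by $X(v)$ the component of ${\rm Res}_CX$ in $\mathcal T_v(C)$.

**Proposition 3.2.** *Induction is an equivalence from $\mathcal T_v(C)$ to $\mathcal T_v(G)$, with quasi-inverse $X\mapsto X(v)$.*

**Proof.** For $Y$ in $\mathcal T_v(C)$, the support of ${\rm Ind}_C^GY$ lies in $Gv$ by 2.2.3. In Mackey's formula, the term indexed by $g\notin C$ is supported in the $C$-orbit of $gv$, which does not contain $v$. Hence $({\rm Ind}_C^GY)(v)\cong Y$, and induction is fully faithful by adjunction.

For $X$ in $\mathcal T_v(G)$, the inclusion of $Y=X(v)$ gives a map ${\rm Ind}_C^GY\to X$. Over $C$, it is the identity on $Y$, and $Y$ has a $(t-t_v)$-free complement on both sides. The cone of this map is therefore $(t-t_v)$-free. Its variety is $G$-stable and lies in the union of the conjugates of $k\cdot(-v,1)$, so it is zero. ∎

**3.3.** Let $j\in(kG)^{E_v}$ be an idempotent, and let $t_v$ act on $kGj$ on the right. The $t$-module $(kG,t_v)$ is induced from $(kC,t_v)$, whose support is $\{v\}$ by Lemma 2.4. Under Proposition 3.2, right multiplication by $j$ corresponds to right multiplication by its component ${\rm Br}_{E_v}(j)$ in $kC$. Thus, in $\mathcal T(G)$,
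$$(kGj,t_v)\cong{\rm Ind}_C^G\big(kC\,{\rm Br}_{E_v}(j),t_v\big). \tag{3.3.1}$$
The module $(kG,t_v)$ is also induced from the trivial module of the subalgebra generated by $t-t_v$. So, for any $k(G\times C_p)$-module $X$,
$$\underline{\rm Hom}\big((kGj,t_v),X\big)\cong{\rm Ker}\big(t-t_v\mid jX\big)\big/(t-t_v)^{p-1}jX. \tag{3.3.2}$$
This space vanishes exactly when $jX$ is $(t-t_v)$-free.

For a block $e$ of $kC$, let $\mathcal T(v,e)$ consist of the objects induced from the objects of $\mathcal T_v(C)$ belonging to $e$. Let $\mathcal T(b)$ be the part of $\mathcal T(G)$ belonging to $b$.

**Proposition 3.4.** *There is an orthogonal decomposition*
$$\mathcal T(b)=\bigoplus_{[v,e]\in\mathcal V(b)}\mathcal T(v,e).$$
*Each summand is nonzero and admits no proper orthogonal decomposition.*

**Proof.** Multiplication by $b$ on ${\rm Ind}_C^GY$ corresponds to multiplication by ${\rm Br}_{E_v}(b)$ on $Y$. This gives the decomposition.

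For the second assertion we may work over $C$. By 3.3.2, each nonzero object belonging to $e$ receives a nonzero morphism from some indecomposable object $(kCi,t_v)$, where $i$ is a primitive idempotent of $kCe$. The same formula gives
$$\underline{\rm Hom}\big((kCi,t_v),(kCi',t_v)\big)\cong ikCi'.$$
Since $e$ is a block, any two of these objects are linked by a chain of nonzero morphisms. ∎

## 4. Decomposition maps at a vector

**4.1.** Let $v\ne0$ and $C=C_G(v)$. Denote by $L(v)$ the reduction modulo $p$ of the Grothendieck group of projective $kC$-modules. It is the direct sum of its block components $L(v,e)$, and $L(v,e)$ has a basis indexed by the simple $kCe$-modules.

For $X$ in $\mathcal T(G)$, let
$$d^v(X)\in L(v)$$
be the class of the projective $kC$-module underlying $X(v)$. It is well defined, because a projective $k(C\times C_p)$-module has class divisible by $p$. We have
$$d^v\big({\rm Ind}_C^G(U,t_v)\big)=[U], \tag{4.1.1}$$
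so every element of $L(v,e)$ comes from an object of $\mathcal T(v,e)$.

**Proposition 4.2.** *Let $a_0$ and $a_1$ be commuting endomorphisms of a projective $kG$-module $U$, with $a_0^p=a_1^p=0$. Put $X_\lambda=(U,a_0+\lambda a_1)$ for $\lambda\in k$. If the supports of all the $X_\lambda$ lie in one finite set $\Delta$ not containing $0$, then $d^v(X_\lambda)$ does not depend on $\lambda$.*

**Proof.** After restriction, we may assume that $G$ fixes $v$. Let $\zeta\in H^2(G\times C_p,k)$ be the class of
$$0\to k\to kC_p\to kC_p\to k\to0. \tag{4.2.1}$$
It vanishes at no vector $(-u,1)$. By 2.2.4, there are $n\ge1$ and $\eta\in H^{2n}(G\times C_p,k)$ such that $\eta-\zeta^n$ vanishes at $(-v,1)$, while $\eta$ vanishes at $(-u,1)$ for every $u\in\Delta-\{v\}$.

Let $R=k[T]$ and $\tilde X=(R\otimes U,a_0+Ta_1)$. The module $\tilde X\otimes kC_p$ is projective over $R(G\times C_p)$. Hence 4.2.1 yields a periodic projective resolution of $\tilde X$, and there is an endomorphism $\theta$ of $\tilde X$ with $\theta\zeta^n=\eta$ in ${\rm Ext}^{2n}(\tilde X,\tilde X)$. It specializes to endomorphisms $\theta_\lambda$ of $X_\lambda$ satisfying the same equation.

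Let $\varepsilon$ be a projection of $X_\lambda$ onto $X_\lambda(v)$. The element
$$(\theta_\lambda-\varepsilon)\zeta^n=\varepsilon(\eta-\zeta^n)+(1-\varepsilon)\eta$$
is nilpotent by 2.2.4. Since $\zeta$ is central and invertible in the Tate Ext-algebra of $X_\lambda$, some power of $\theta_\lambda-\varepsilon$ factors through a projective module.

Fix a simple $kG$-module $S$. For an endomorphism $\varphi$ of $X_\lambda$, let ${\rm tr}(\varphi)$ be its trace on ${\rm Hom}_{kG}(U,S)$. If $\varphi$ factors through a projective $k(G\times C_p)$-module, then ${\rm tr}(\varphi)$ is the trace of a $kC_p$-linear endomorphism of a free $kC_p$-module, so it is zero. As ${\rm tr}(\varphi^p)={\rm tr}(\varphi)^p$, we obtain
$${\rm tr}(\theta_\lambda)={\rm tr}(\varepsilon)=\dim{\rm Hom}_{kG}\big(X_\lambda(v),S\big)\cdot1_k.$$
The left-hand side is a polynomial in $\lambda$ and the right-hand side lies in $\mathbb F_p$. Both are therefore constant. As $S$ varies, the right-hand sides are the coordinates of $d^v(X_\lambda)$. ∎

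**4.3.** Let $M$ be a $(kG',kG)$-bimodule which is projective on both sides. Then $X\mapsto M\otimes_{kG}X$ is a functor from $\mathcal T(G)$ to $\mathcal T(G')$. It is zero when $M$ is a projective bimodule, since $kG'\otimes_kX$ is projective whenever $X$ is $t$-free.

**Theorem 4.4.** *For nonzero $v\in V(G)$ and $v'\in V(G')$, there is a unique linear map $m:L(v)\to L(v')$ such that*
$$d^{v'}(M\otimes_{kG}X)=m\big(d^v(X)\big)\quad\text{for every }X\text{ in }\mathcal T_v(G).$$

**Proof.** Put $C=C_G(v)$ and define
$$m([U])=d^{v'}\big(M\otimes_{kC}(U,t_v)\big).$$
This expression is additive in $U$, and it is the only possible choice by 4.1.1.

By Proposition 3.2, we may assume that $X={\rm Ind}_C^G(U,a)$ with ${\rm supp}(U,a)\subset\{v\}$. By Lemma 2.4, all the $t$-modules
$$Y_\lambda=\big(U,\ t_v+\lambda(a-t_v)\big)$$
are supported in $\{v\}$. Lemma 2.5, with $a'=t_{u'}$ for $u'\in V(G')$, then gives
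$${\rm supp}(M\otimes_{kC}Y_\lambda)\subset{\rm supp}(M,t_v).$$
Here $(M,t_v)$ is a $t$-free $t$-module over $G'$, so its support is finite and does not contain $0$. By Proposition 4.2, $d^{v'}(M\otimes_{kC}Y_1)=d^{v'}(M\otimes_{kC}Y_0)$, as required. ∎

## 5. The local effect of a stable equivalence

**5.1.** From now on, $M$ and $M'$ satisfy 1.2.1. Choose a power $q$ of $p$ such that $M$ is defined over $\mathbb F_q$ and $\mathbb F_q$ contains all the roots of unity in $k$ of order dividing $|G||G'|$. Let $\sigma$ be the $q$-th power map of $k$. It acts on $V(G)$ and on modules, and it fixes the blocks and the simple modules of all the subgroups of $G$ and $G'$.

For $\gamma=\lambda\sigma^i$ with $\lambda\in k^*$, let ${}^\gamma X$ be obtained from $X$ by twisting by $\sigma^i$ and multiplying the action of $t$ by $\lambda$. This operation commutes with $M\otimes_{kG}-$. Moreover, for $g\in G$,
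$${\rm supp}\,{}^\gamma X=\gamma({\rm supp}\,X),\qquad d^{\gamma v}({}^\gamma X)=d^v(X),\qquad d^{gv}(X)=g\cdot d^v(X). \tag{5.1.1}$$

**Theorem 5.2.** *There is a bijection $\Phi:\mathcal V(b)\to\mathcal V(b')$, commuting with $k^*$ and $\sigma$, with the following properties whenever $\Phi[v,e]=[v',e']$.*

1. *The functor $M\otimes_{kG}-$ is an equivalence from $\mathcal T(v,e)$ to $\mathcal T(v',e')$.*
2. *The map $m$ of Theorem 4.4 restricts to an isomorphism $L(v,e)\cong L(v',e')$. In particular, 1.3.1 holds.*
3. *If $(\gamma v,e)=g(v,e)$ and $(\gamma v',e')=g'(v',e')$ with $g\in G$ and $g'\in G'$, then $mg=g'm$ on $L(v,e)$.*

**Proof.** By 4.3, the bimodules $M$ and $M'$ induce mutually inverse equivalences between $\mathcal T(b)$ and $\mathcal T(b')$. These match the indecomposable summands of Proposition 3.4, which defines $\Phi$. Its equivariance follows from 5.1.1.

By 4.1 and Theorem 4.4, $m$ maps $L(v,e)$ into $L(v',e')$, and the map attached to $M'$ is its inverse. Finally, in the situation of the third assertion, 5.1.1 gives $d^v({}^\gamma X)=g^{-1}d^v(X)$, and similarly for $G'$. Applying Theorem 4.4 to $X$ and to ${}^\gamma X$ yields $mg^{-1}=g'^{-1}m$. ∎

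**5.3.** A *point* of $b$ is a $k^*$-orbit $x$ in $\mathcal V(b)$. Choose a representative $(v,e)$ and let $N_G(x)$ be the stabilizer of $(kv,e)$. Then $N_G(x)/C_G(v)$ is identified with the stabilizer $\mu$ of $[v,e]$ in $k^*$, a cyclic $p'$-group. We put
$$\pi(x)=|\mu|,\qquad c(x)=l\big(kC_G(v)e\big),\qquad n(x)=l\big(kN_G(x)e\big),$$
and call $\pi(x)$ the *period* of $x$. Let $I$ be the set of isomorphism classes of simple $kC_G(v)e$-modules. Clifford theory gives
$$n(x)=\sum_{\varphi\in I/\mu}|\mu_\varphi|. \tag{5.3.1}$$

Suppose that $\sigma$ fixes $x$. Then $(\lambda\sigma v,e)=y(v,e)$ for some $\lambda\in k^*$ and $y\in G$. The element $y$ normalizes $N_G(x)$ and is unique modulo this group. It centralizes $\mu$, since $\mu\subset\mathbb F_q^*$. Let $n^\sigma(x)$ be the number of simple $kN_G(x)e$-modules fixed by the $p$-part $y_p$ of $y$.

If $y_p$ stabilizes a $\mu$-orbit in $I$, then it fixes that orbit pointwise. It also fixes the simple modules lying over the orbit, since it acts on them by a translation of the $p'$-group ${\rm Hom}(\mu_\varphi,k^*)$. Hence
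$$n^\sigma(x)=\sum_{\varphi\in I^{y_p}/\mu}|\mu_\varphi|. \tag{5.3.2}$$

**Corollary 5.4.** *The bijection induced by $\Phi$ on points preserves $\pi$, $c$, $n$ and $n^\sigma$.*

**Proof.** The first two are clear. By Theorem 5.2, the permutation modules $\mathbb F_pI$ and $\mathbb F_pI'$ are isomorphic, compatibly with $\mu$ and with $y$ and $y'$. Taking Brauer quotients at the cyclic group of operators generated by $y_p$, we also get an isomorphism of $\mu$-modules $\mathbb F_p(I^{y_p})\cong\mathbb F_p(I'^{\,y'_p})$. As $\mu$ is a cyclic $p'$-group, the Brauer character of a permutation module determines the underlying $\mu$-set. Apply 5.3.1 and 5.3.2. ∎

**5.5.** Let $(E,e)$ be a Brauer $(b,G)$-pair with $E$ elementary abelian of rank $r\ge1$. For $v\in V_E$, let $e_v$ be the block with $(E_v,e_v)\subset(E,e)$. Put
$$Y(E,e)=\{[v,e_v]:0\ne v\in V_E\}.$$
If $(E,e)$ is maximal among the elementary abelian pairs, we call $Y(E,e)$ a *component* of rank $r$.

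For $y\in{\rm GL}(E)$, Lang's theorem shows that exactly
$$[r]_q=(q^r-1)/(q-1)$$
lines $x\subset V_E$ satisfy $\sigma x=yx$. Applying this to $E$ and its subgroups, we see that the number of $\sigma$-fixed points of $Y(E,e)$ has order of growth $q^{r-1}$. So if $\Phi$ maps $Y(E,e)$ onto $Y(E',e')$, then $E$ and $E'$ have the same rank.

**Proposition 5.6.** *The bijection $\Phi$ maps the components of $\mathcal V(b)$ onto those of $\mathcal V(b')$.*

**Proof.** For a right $kGb$-module $S$, let $\Sigma(S)$ be the set of classes $[v,e]$ such that $Se$ is not $t_v$-free. Equivalently, $S\otimes_{kG}X$ is not $t$-free for some $X$ in $\mathcal T(v,e)$. One implication follows by taking $X=(kGe,t_v)$, and the other from Lemma 2.5 applied to $C_G(v)$. Consequently,
$$\Phi\big(\Sigma(S)\big)=\Sigma(S\otimes_{kG}M'). \tag{5.6.1}$$

We first show that *if $\Sigma(S)$ contains $[v,e]$ for all generic $v\in V_E$, then it contains $Y(E,e)$.* Let $0\ne u\in V_E$ and put $j=ee_u$. This is an idempotent of $(kG)^E$ with ${\rm Br}_E(j)=e$. By 3.3.1, the $kE$-module $Sj$ is not $t_v$-free for generic $v$. Its variety is closed, so it is not $t_u$-free. Since $Sj$ is a direct summand of $Se_u$, the claim follows. As $V_E$ is irreducible, we deduce that if $Y(E,e)$ lies in a finite union of sets $\Sigma(S)$, then it lies in one of them.

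Next we show that *$Y(E,e)$ is itself of the form $\Sigma(S)$.* Take a primitive idempotent $j$ of $(kGb)^E$ with ${\rm Br}_E(j)e\ne0$, and put $S=k\otimes_{kE}jkG$. The permutation $kE$-module $Se$ has a nonzero Brauer quotient at $E$, hence a trivial summand. So $\Sigma(S)$ contains $Y(E,e)$.

Conversely, let $[u,f]\in\Sigma(S)$ and $X=(kGf,t_u)$. By Lemma 2.5 for the group $E$, there is $v\in V_E$ such that $jX$ is not $(t-t_v)$-free, and $v\neq0$ because $X$ is $t$-free. By 3.3.2, there is a nonzero morphism $(kGj,t_v)\to X$. Now ${\rm Br}_{E_v}(j)$ belongs to the block $e_v$, by the definition of inclusion of Brauer pairs. Hence $[u,f]=[v,e_v]$, by 3.3.1 and Proposition 3.4.

By these two assertions and 5.6.1, any component $Y$ satisfies $Y\subset\Phi^{-1}(Y')\subset Y_1$ for some components $Y'$ of $\mathcal V(b')$ and $Y_1$ of $\mathcal V(b)$. Considering a generic vector of $Y$, we get $Y=Y_1$. ∎

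## 6. Strongly closed elementary abelian subgroups

**6.1.** The theorem of [14] states that, for every block of every finite group, the number of simple modules equals the number of conjugacy classes of weights. By [11, Theorem 8.14.4], this reads
$$l(b)=\sum_Qz(Q). \tag{6.1.1}$$
Here $Q$ runs over the $\mathcal F$-classes of selfcentralizing (centric) subgroups of $P$. The integer $z(Q)$ is the number of projective simple modules of the group algebra of ${\rm Out}_{\mathcal F}(Q)$ twisted by its Külshammer–Puig class. It depends only on the corresponding Brauer pair and its normalizer. It vanishes unless $Q$ is *radical*, meaning that $O_p({\rm Out}_{\mathcal F}(Q))=1$.

**6.2.** Let $(E,e)\subset(P,e_P)$, with $E$ abelian and strongly closed in $\mathcal F$. Then $E$ is normal in $\mathcal F$ and lies in every radical selfcentralizing subgroup [1, I.4]. The sums 6.1.1 for $b$ and for the block $e$ of $N_G(E,e)$ therefore agree term by term, and
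$$l(b)=l\big(kN_G(E,e)e\big). \tag{6.2.1}$$

Assume that $E$ is elementary abelian. Let $0\ne v\in V_E$ and $C_G(v)\le N\le N_G(E_v,e_v)$. A maximal Brauer $(e_v,N)$-pair containing $(E,e)$ is also a Brauer $(b,G)$-pair, so $E$ is strongly closed in its fusion system. Applying 6.2.1 to $N$, we get
$$l(kNe_v)=l\big(k(N\cap N_G(E,e))e\big). \tag{6.2.2}$$

**Theorem 6.3.** *Let $(E,e)\subset(P,e_P)$ and $(E',e')\subset(P',e_{P'})$, where $E$ and $E'$ are nontrivial, elementary abelian and strongly closed. If $\Phi$ maps $Y(E,e)$ onto $Y(E',e')$, then $l(b)=l(b')$.*

**Proof.** By 5.5, $E$ and $E'$ have the same rank $r$. Let $S(q)$ be the sum of $n^\sigma(x)$ over the $\sigma$-fixed points of $Y(E,e)$. We let $q$ run over the powers of its initial value. By Corollary 5.4, it suffices to show that $S(q)$ is a polynomial in $q$ with
$$S(1)=r\,l(b). \tag{6.3.1}$$

Put $W=N_G(E,e)/C_G(E)$. For $K\le W$, let $\Gamma_K$ be its inverse image in $N_G(E,e)$. Let $R(K)$ be the span, over a splitting field of characteristic zero, of the characters of the projective $k\Gamma_Ke$-modules. An element of $N_W(K)$ acts on $R(K)$, and its trace is the number of simple $k\Gamma_Ke$-modules that it fixes.

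The space $R(K)$ consists of the class functions on $\Gamma_K$ which belong to $e$ and vanish on the $p$-singular elements. The lift of $e$ lies in the group algebra of $C_G(E)$, so these two conditions can be imposed on each coset of $C_G(E)$ separately. Thus
$$R(K)=\Big(\bigoplus_{g\in K}F_g\Big)^K, \tag{6.3.2}$$
where $F_g$ is the space of $C_G(E)$-invariant functions on the coset $g$ satisfying the two conditions. It does not depend on $K$, and it is zero unless $g$ is a $p'$-element.

Since $E$ is normal in $\mathcal F$, the points of $Y(E,e)$ are the $W$-orbits of lines $x\subset V_E$. Suppose that $\sigma x=yx$ with $y\in N_G(E,e)$. Apply 6.2.2 to the groups $N_G(x)\langle u\rangle$, for $u\in\langle y_p\rangle$. It shows that each subgroup of $\langle y_p\rangle$ has as many orbits on the simple $kN_G(x)e_v$-modules as on the simple $k\Gamma_{W_x}e$-modules. These two $\langle y_p\rangle$-sets are therefore isomorphic, and
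$$S(q)=\frac1{|W|}\sum_{y\in W}\ \sum_{x:\,\sigma x=yx}{\rm tr}\big(y_p\mid R(W_x)\big). \tag{6.3.3}$$

Let $T(q)$ be the same sum with $y$ in place of $y_p$. Write $V_{g,\lambda}$ for the eigenspaces of $g\in W$ on $V_E$; they are $\sigma$-stable. By 6.3.2 and Lang's theorem,
$$T(q)=\frac1{|W|}\sum_{gh=hg}{\rm tr}(h\mid F_g)\cdot\#\{x:gx=x,\ \sigma x=hx\}=\frac1{|W|}\sum_{gh=hg}{\rm tr}(h\mid F_g)\sum_\lambda[\dim V_{g,\lambda}]_q.$$
This is a polynomial in $q$. Only $p'$-elements $g$ contribute, and they are diagonalizable. Hence $T(1)=r\dim R(W)$, which is $r\,l(b)$ by 6.2.1.

It remains to compare $S$ and $T$. Let $\mathcal L$ be the set of intersections of eigenspaces of elements of $W$. For a line $x$, let $U(x)$ be the smallest member of $\mathcal L$ containing $x$. It determines $W_x$, and it is $y$-stable when $\sigma x=yx$.

Fix $y$. For a $y$-stable $U\in\mathcal L$, let $a_U(q)$ be the number of lines $x$ with $\sigma x=yx$ and $U(x)=U$. Summing over the $y$-stable members of $\mathcal L$, we have
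$$\sum_{U_1\subset U}a_{U_1}(q)=[\dim U]_q.$$
This triangular system shows that each $a_U$ is a polynomial, and hence so is $S$. At $q=1$ the right-hand side is $\dim U$.

Let $s$ be the $p'$-part of $y$. We have $\dim U=\sum_\lambda\dim(U\cap V_{s,\lambda})$, and the spaces $U\cap V_{s,\lambda}$ are $y$-stable members of $\mathcal L$. So the system at $q=1$ remains satisfied if we replace $a_U(1)$ by zero whenever $s$ is not scalar on $U$. By uniqueness of the solution, those values are already zero. For the remaining $U$, the element $s$ lies in $W_x$ and acts trivially on $R(W_x)$. Therefore $S(1)=T(1)$, which proves 6.3.1. ∎

**Corollary 6.4.** *Assume that each of $P$ and $P'$ has a unique elementary abelian subgroup of maximal rank, and that these subgroups are strongly closed. Then $l(b)=l(b')$.*

**Proof.** If $P=1$, then $\mathcal V(b')$ is empty and both blocks have one simple module. Otherwise each side has a unique component of maximal rank. These components correspond under $\Phi$ by 5.5 and Proposition 5.6, so Theorem 6.3 applies. ∎

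## 7. Blocks of $p$-rank two

**7.1.** In 7.1–7.5, $p$ is odd and $P$ has $p$-rank two. Recall that a $p'$-automorphism of a $p$-group $Q$ which is trivial on $\Omega_1(Q)$ is trivial [8, 5.3.10].

All the components have rank two. Let $(E,e)$ be an elementary abelian Brauer pair of rank two. Put $W=N_G(E,e)/C_G(E)\le{\rm GL}_2(p)$, and let $W_0$ be its subgroup of scalars.

Every $p$-subgroup $Q$ of a defect group of $e$ satisfies $\Omega_1(QE)=E$. So $e$ is a nilpotent block of $C_G(E)$, and it has a unique simple module. For $K\le W$, the number $l(K)=l(k\Gamma_Ke)$ is thus the number of simple modules of a twisted group algebra of $K$. In particular, $l(K)=l(K_1)$ if $K=O_p(K)\rtimes K_1$, and $l(K)=|K|$ if $K$ is a cyclic $p'$-group.

**7.2.** Call a point $x$, represented by $(v,e_v)$, *regular* if the defect groups of $e_v$ have abelian $\Omega_1$. In that case the rank two pairs $(E,e)$ containing $(E_v,e_v)$ are conjugate under $C_G(v)$. So $x$ lies on a single component and corresponds to a single $W$-orbit of lines. Moreover, $E$ is strongly closed in the fusion systems of $e_v$ in $C_G(v)$ and in $N_G(x)$. The Frattini argument and 6.2.1 give
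$$\pi(x)=|W_x:W_v|,\qquad c(x)=l(W_v)=|W_v|_{p'},\qquad n(x)=l(W_x). \tag{7.2.1}$$
In particular, $\pi(x)c(x)=|W_x|_{p'}$. At all but finitely many points of a component, this number and $n(x)$ both equal $|W_0|$.

If $\Omega_1(P)$ is abelian, then every point is regular. Otherwise $Z(P)$ is cyclic.

**7.3.** Assume that $Z(P)$ is cyclic. Put $Z=\Omega_1(Z(P))$ and let $z$ be the corresponding point. It lies on every component, and its period divides $p-1$. Every other point is regular, because the corresponding defect group has a noncyclic centre.

Suppose that a line of $V_E$ represents $z$. After conjugation, this line is $V_Z$ and $(E,e)\subset(P,e_P)$. The group $N_P(C_P(E))$ is larger than $C_P(E)$ and normalizes $E=\Omega_1(C_P(E))$. So the stabilizer of the line in $W$ has order divisible by $p$. By Sylow's theorem, the lines with this property form a single $W$-orbit. There are two possibilities.

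7.3.1. *$W$ contains ${\rm SL}_2(p)$, with index $d$.* All the $\mathbb F_p$-rational lines represent $z$. The remaining $\mathbb F_{p^2}$-rational lines form one orbit, which gives a point of period $(p+1)d$. Every other line has stabilizer $W_0$.

7.3.2. *$W=O_p(W)\rtimes T$, with $T$ diagonalizable over $\mathbb F_p$.* All periods divide $p-1$. Apart from $z$, at most one point of the component has stabilizer different from $W_0$, namely the point given by the second eigenline of $T$.

**Proposition 7.4.** *If $Z(P)$ is cyclic, then*
$$l(b)=n(z)+\frac1{p+1}\sum_{x:\ \pi(x)\nmid p-1}\pi(x).$$

**Proof.** We compare the sums 6.1.1 for $G$ and for $N_G(z)$. A selfcentralizing subgroup $Q$ with cyclic centre satisfies $\Omega_1(Z(Q))=Z$. These subgroups therefore have the same fusion and the same normalizers in both groups, and they contribute equally.

Suppose that $Q$ is radical with noncyclic centre. Then $E=\Omega_1(Q)$ is central in $Q$ and has rank two. The kernel of the action of the outer automizer of $Q$ on $E$ is a normal $p$-subgroup, hence trivial. Since $Q\ne P$, this automizer has order divisible by $p$, so it contains ${\rm SL}_2(p)$. This cannot happen in $N_G(z)$, which normalizes $Z$.

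In $G$, faithfulness forces $Q$ to be a defect group of $e$, and the Frattini argument gives ${\rm Out}_{\mathcal F}(Q)\cong W$. Conversely, for each component of type 7.3.1, a defect group of the nilpotent block $e$ is selfcentralizing with outer automizer $W$.

Finally, $H^2(W,k^*)=0$, because $H^1$ and $H^2$ of ${\rm SL}_2(p)$ with coefficients in $k^*$ vanish and $W/{\rm SL}_2(p)$ is cyclic. Thus $z(Q)$ is the number $d$ of extensions of the Steinberg module to $W$. The formula follows from 7.3. ∎

**Lemma 7.5.** *Assume that $\Omega_1(P)$ is not abelian and that $\mathcal V(b)$ has a single component, of type 7.3.2. Then $c(z)>c(x)$ for every point $x\ne z$.*

**Proof.** By 7.2.1, the largest value of $c(x)$ for $x\ne z$ is the order $a$ of the subgroup of $T$ acting trivially on $E/Z$. It divides $p-1$.

Suppose first that $P$ is normal in $\mathcal F$. The group $P$ has a normal elementary abelian subgroup of rank two. As there is a single component, all such subgroups are normal, and so they lie in $Z_2(P)$. Hence $\Omega=\Omega_1(P)$ has class two and exponent $p$. Having rank two, it is extraspecial of order $p^3$.

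A $p'$-complement $A$ of ${\rm Inn}(P)$ in ${\rm Aut}_{\mathcal F}(P)$ acts faithfully on $\Omega/Z$. It is transitive on the $p+1$ lines of $\Omega/Z$, and it acts on $Z$ by the determinant. The pointwise stabilizer of a line is cyclic of order $a$. Put $A_0=A\cap{\rm SL}_2(p)$. Its Sylow subgroups are cyclic or quaternion, so its Schur multiplier is trivial. By 6.1.1, $c(z)$ is the class number of $A_0$.

Since $|A|\ge p+1$, we have $A_0\ne1$, which settles the case $a=1$. If $a\ge2$, then $A$ contains $p+1$ distinct reflections with the same determinant. So $|A_0|\ge4$ and $c(z)\ge3$, which settles the case $a=2$.

Let $a\ge3$ and let $\bar A$ be the image of $A$ in ${\rm PGL}_2(p)$. The image of our cyclic subgroup of order $a$ is not normal in $\bar A$, since it would otherwise fix all the lines. So $\bar A$ is neither cyclic nor dihedral. By Dickson's classification, either $\bar A$ is the alternating group of degree four, with $a\le3$ and $c(z)\in\{5,7\}$, or $\bar A$ is the symmetric group of degree four or the alternating group of degree five, with $a\le5$ and $c(z)\in\{7,8,9\}$.

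Suppose now that $P$ is not normal in $\mathcal F$. Then there is a radical selfcentralizing subgroup $Q\ne P$, and $Z(Q)$ is cyclic by the proof of Proposition 7.4. For $p\ge5$, a fusion system on a $p$-group of rank two has a proper radical selfcentralizing subgroup only if the group is extraspecial of order $p^3$ and exponent $p$ [7]. In that case $Q$ would be elementary abelian of rank two. Hence $p=3$ and $a\le2$, and it suffices to show that $c(z)\ge3$.

Put $\mathcal C=C_{\mathcal F}(Z)$ and let $R$ be selfcentralizing in $\mathcal C$. By [8, 5.3.13], $R$ has a characteristic subgroup of exponent $3$, which we may assume to contain $Z$, on which every $3'$-group of automorphisms acts faithfully. This subgroup has order at most $27$. Since $\mathcal C$ centralizes $Z$, the quotient of ${\rm Aut}_{\mathcal C}(R)$ by its largest normal $3$-subgroup is either ${\rm SL}_2(3)$ or a subgroup of $Q_8$. In particular, all the Külshammer–Puig classes of $\mathcal C$ vanish. The subgroup $Q$ is radical in $\mathcal C$, so ${\rm Out}_{\mathcal C}(Q)\cong{\rm SL}_2(3)$, and $Q$ contributes $1$ to $c(z)$.

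Choose a fully normalized selfcentralizing subgroup $R$ of largest order such that ${\rm Aut}_{\mathcal C}(R)$ has even order. By the description above, some involution of this group normalizes ${\rm Aut}_P(R)$, so it extends to $N_P(R)$. Hence $R=P$. Thus $P$ contributes at least $2$, and $c(z)\ge3$. ∎

**Theorem 7.6.** *Let $p$ be odd and let $kGb$ and $kG'b'$ be stably equivalent of Morita type. If the defect groups of $b$ have $p$-rank at most two, then $l(b)=l(b')$.*

**Proof.** By 5.5 and Proposition 5.6, $P$ and $P'$ have the same rank. If $\Omega_1(P)$ and $\Omega_1(P')$ are both abelian, Corollary 6.4 applies. So we may assume that the rank is two and, by symmetry, that $\Omega_1(P)$ is not abelian. We identify the points of $b$ and $b'$ through $\Phi$. The components and the functions $\pi$, $c$ and $n$ are then common to both blocks.

If there are at least two components, then $\Omega_1(P')$ is not abelian either. By 7.2 and 7.3, each of $z$ and $z'$ is the only point lying on two components. So $z=z'$, and Proposition 7.4 gives the result. From now on there is a single component, with groups $W$ and $W'$. By 7.2, $|W_0|=|W'_0|$.

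*Suppose that $W'$ contains ${\rm SL}_2(p)$.* Then $Z(P')$ is cyclic and some period does not divide $p-1$, so both blocks are of type 7.3.1. If $z\ne z'$, then $z$ is a regular point of $b'$ whose period divides $p-1$, and so $n(z)=|W'_0|$. Likewise $n(z')=|W_0|$. Thus $n(z)=n(z')$ in all cases, and Proposition 7.4 applies.

*Suppose that $\Omega_1(P')$ is not abelian and $b'$ is of type 7.3.2.* The periods show that $b$ is of the same type. If $z\ne z'$, Lemma 7.5 gives $c(z)>c(z')>c(z)$, which is absurd. So $z=z'$, and Proposition 7.4 applies again.

*Suppose finally that $\Omega_1(P')$ is abelian and $W'$ does not contain ${\rm SL}_2(p)$.* By 7.3 for $b$, at most two points satisfy $\pi(x)c(x)\ne|W_0|$, and at most one has period not dividing $p-1$.

We claim that $W'$ is triangular over $\mathbb F_p$. This is clear if $p$ divides $|W'|$, so let $W'$ be a $p'$-group. If $W'/W'_0$ were not cyclic, it would have three orbits of lines with nontrivial stabilizers, contrary to 7.2.1 and the first bound. So $W'$ is abelian. If it were irreducible over $\mathbb F_p$, its two eigenlines would give two points with periods not dividing $p-1$, contrary to the second bound. This proves the claim.

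Thus $W'=O_p(W')\rtimes T'$ with $T'$ diagonalizable over $\mathbb F_p$. All periods divide $p-1$, so $b$ is of type 7.3.2 and $l(b)=n(z)$. By Lemma 7.5, $c(z)>1$. Hence $|W'_z|_{p'}>|W'_0|$, so $W'_z$ contains a conjugate of $T'$. By 7.1, 7.2.1 and 6.2.1,
$$l(b)=n(z)=l(W'_z)=l(T')=l(W')=l(b').\qquad∎$$

## References

[1] M. Aschbacher, R. Kessar and B. Oliver, *Fusion Systems in Algebra and Topology*, London Math. Soc. Lecture Note Ser. 391, Cambridge, 2011.

[2] M. Auslander, I. Reiten and S. Smalø, *Representation Theory of Artin Algebras*, Cambridge, 1995.

[3] D. J. Benson, *Representations and Cohomology II*, Cambridge, 1991.

[4] D. J. Benson, *Cohomology of modules in the principal block of a finite group*, New York J. Math. 1 (1995), 196–205.

[5] M. Broué, *Equivalences of blocks of group algebras*, in *Finite Dimensional Algebras and Related Topics*, Kluwer, 1994, 1–26.

[6] J. F. Carlson, *The varieties and the cohomology ring of a module*, J. Algebra 85 (1983), 104–143.

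[7] A. Díaz, A. Ruiz and A. Viruel, *All $p$-local finite groups of rank two for odd prime $p$*, Trans. Amer. Math. Soc. 359 (2007), 1725–1764.

[8] D. Gorenstein, *Finite Groups*, Harper and Row, 1968.

[9] X. Huang, *On stable equivalences with endopermutation source and Külshammer–Puig classes*, arXiv:2411.19739.

[10] M. Linckelmann, *Quillen stratification for block varieties*, J. Pure Appl. Algebra 172 (2002), 257–270.

[11] M. Linckelmann, *The Block Theory of Finite Group Algebras I, II*, Cambridge, 2018.

[12] Y. Liu, G. Zhou and A. Zimmermann, *Higman ideal, stable Hochschild homology and Auslander–Reiten conjecture*, Math. Z. 270 (2012), 759–781.

[13] R. Martínez-Villa, *The stable equivalence for algebras of finite representation type*, Comm. Algebra 13 (1985), 991–1018.

[14] OpenAI, *The blockwise Alperin weight conjecture*, preprint, September 2026, github.com/openai/math.

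[15] L. Puig, *On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks*, Progress in Math. 178, Birkhäuser, 1999.

[16] L. Puig, *Ordinary Grothendieck groups of a Frobenius $P$-category*, arXiv preprint, April 2010.

[17] G. Zhou and A. Zimmermann, *Classifying tame blocks and related algebras up to stable equivalences of Morita type*, arXiv:1005.0222.
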